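# Censored quantile regression with arbitrary censoring laws: optimal sample size in high dimensions and a limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Peng–Huang estimator of the censored quantile regression process and its $\ell_1$-penalized version. With $p$ covariates and sparsity $s$, we show that $n\gtrsim s\log(np)$ observations suffice. The best previous condition was $n\gtrsim s^3\log p$. The censoring law may depend on the covariates in any way and need not have a density. It must only leave the coefficients identifiable and not put too much mass at the extreme lower end. The error has the minimax order $\sqrt{s\log(np)/n}$ for a large class of censoring laws, and is within a squared logarithm of this order in general. In fixed dimension we prove a uniform Bahadur representation and a Gaussian limit, again without smoothness of the censoring law. Both results allow dependent data. The proofs treat the recursion as mirror descent, in which censoring acts as dissipation.

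## 1. Introduction

Suppose that the conditional $\tau$-quantile of a response $T$ given covariates $Z\in\mathbb R^p$ is $Z^\top\beta(\tau)$. The response is right-censored by a variable $C$ that is independent of $T$ given $Z$. The standard estimators of $\beta(\cdot)$, due to Portnoy (2003) and Peng and Huang (2008), are recursive in $\tau$. The main difficulty is to control how errors propagate through the recursion.

### Previous results

In fixed dimension, Peng and Huang (2008) and Huang (2010) proved weak convergence when the censoring law has a bounded density. They also need a ratio of two derivative matrices to stay bounded down to $\tau=0$. In the one-sample case, Huang's condition C4 bounds the censoring hazard by a multiple of the failure hazard. This excludes log-normal lifetimes with uniform censoring.

Volgushev, Wagener and Dette (2012), the starting point of this paper, treated dependent data and penalization in fixed dimension. They assume Hölder densities and no censoring below a fixed quantile.

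In high dimensions, the uncensored benchmark is the rate $\sqrt{s\log p/n}$ (Belloni and Chernozhukov, 2011). The results under censoring are as follows.

- Zheng, Peng and He (2018) obtained the rate $e^{O(s)}\sqrt{s\log p/n}$.
- He, Pan, Tan and Zhou (2022) obtained $\sqrt{s\log p/n}$ for a smoothed estimator, provided $n\gtrsim s^3\log p$. They assume independent data, Lipschitz densities for the censored observations, and no censoring below a fixed quantile. To my knowledge this is the best previous result.

The assumption of no early censoring, or a close variant, persists in Fei et al. (2023) and Huang et al. (2026). When $C$ is observed for every subject, Powell's (1986) estimator and its penalized version (Müller and van de Geer, 2016) avoid it, but require nonconvex optimization.

### What is new

1. **Optimal sample size.** Theorem 1 reduces $s^3$ to $s$. It applies to the unsmoothed estimator, which is computed by $O(\sqrt n)$ linear programs.
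2. **No smoothness of the censoring law.** Atoms are allowed, and so are censoring times that are deterministic functions of the covariates.
3. **Censoring at all quantile levels.** The recursion may start at a level of order $s\log(np)/n$, up to logarithms. A fixed small fraction of the subjects may be censored even before that level.
4. **Limit theory.** In fixed dimension, Theorem 3 gives a Bahadur representation and a Gaussian limit for every identifiable censoring law with no mass at quantile level zero. For independent data, the remainder has order $n^{-3/4}$ up to logarithms.

Earlier proofs bound the effect of past errors by a Lipschitz constant of the at-risk function, and this constant involves the censoring density. We show that the effect has a favourable sign (Lemma 6), and that the resulting dissipation itself bounds the accumulated error (Lemma 7). The argument borrows from dual averaging (Nesterov, 2009), the three-point identity for Bregman divergences (Chen and Teboulle, 1993), and the relative entropy method (Dafermos, 1979).

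## 2. Setting and results

Let $Z_1=1$, let $T$ have a continuous conditional distribution function $F_Z$, and let $C\in(-\infty,\infty]$ be independent of $T$ given $Z$. Put $X=T\wedge C$ and $\Delta=1\{T\le C\}$.

We observe $n\ge2$ consecutive terms of a stationary sequence with the marginal law of $(Z,X,\Delta)$. Its $\beta$-mixing coefficients are $\beta_{\rm mix}(m)$, so $\beta_{\rm mix}(1)=0$ for independent data. We write $P_n$ for the empirical measure and $P$ or $E$ for the marginal law. The norm $\|\cdot\|$ is Euclidean.

We index quantiles by $t=-\log(1-\tau)$. Let $q_Z(t)$ be the conditional $(1-e^{-t})$-quantile of $T$, and set
$$\Lambda_Z=-\log(1-F_Z),\qquad V=\Lambda_Z(C),\qquad \xi=\Lambda_Z(X).$$
Thus $V$ is the level at which censoring occurs.

Fix $A\ge2$ and $0<t_0<t_U\le A$, and put $t^*=t_U+1/A$. The constants $c,c_i,A_i$, and those in $\lesssim$ and $\asymp$, are positive and depend only on $A$ unless stated otherwise.

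**(A1) Sparse model.** For $t\in[t_0,t_U]$ we have $q_Z(t)=Z^\top\theta_t$, and $S_t=\{1\}\cup\operatorname{supp}\theta_t$ has at most $s$ elements.

**(A2) Design and identifiability.** For all unit vectors $v$,
$$E\exp\{(Z^\top v)^2/A^2\}\le2,\qquad E[(Z^\top v)^2\,1\{V\ge t^*\}]\ge 1/A.$$

**(A3) Regularity of $T$.** There is a deterministic nondecreasing function $\sigma>0$ such that, almost surely on $[t_0/2,t^*]$, the function $q_Z$ is $C^1$, the function $e^{-At}q_Z'(t)$ is nonincreasing, and
$$\sigma(t)/A\le t\,q_Z'(t)\le A\sigma(t).$$
We write $\rho(t)=\sigma(t)/t$, so that $q_Z'\asymp\rho$.

For fixed $t_0$, (A3) holds if the conditional density of $T$ is Lipschitz and bounded above and below on the relevant range. It holds *uniformly as $t_0\to0$* in location-scale models with a log-concave error density $f$ and a scale bounded above and below. Indeed, the error hazard is then nondecreasing, and $tq_Z'$ is comparable to $F/f$, which is also nondecreasing. This covers log-normal, log-logistic and Weibull regression on the logarithmic time scale.

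### The estimator

Choose a grid $t_0<t_1<\dots$ ending at $t_U$, with $t_{j+1}-t_j\le\sqrt{t_j/n}$. Put $\tau_0=1-e^{-t_0}$ and
$$\Psi_n(b)=P_n[\Delta(Z^\top b-X)_+],\qquad \gamma_n(b)=P_n[Z\,1\{X\ge Z^\top b\}],\qquad \operatorname{pen}(b)=\sum_{k\ge2}|b_k|.$$
Starting from $y_0=\tau_0P_nZ$, define
$$
\begin{aligned}
\hat\theta_{t_j}&\in\arg\min_b\big\{\Psi_n(b)-\langle y_j,b\rangle+\lambda\sqrt{t_j}\operatorname{pen}(b)\big\},\\
y_{j+1}&=y_j+(t_{j+1}-t_j)\,\gamma_n(\hat\theta_{t_j}),
\end{aligned}\tag{1}
$$
and let $\hat\theta_t=\hat\theta_{t_j}$ on $[t_j,t_{j+1})$. This is the usual penalized Peng–Huang recursion, with a penalty level proportional to $\sqrt{t_j}$.

### The censoring index

Let $W=\{(V\vee\frac{t_0}2)\wedge t^*\}^{1/2}$. Call $\kappa$ a *censoring index at resolution $r$* if there are a function $\tilde W$ of $W$ with $|\tilde W-W|\le r$, and a function $L=L(\tilde W)\ge1$ with $EL\le\kappa$, such that
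$$E\big[\exp\{(Z^\top v)^2/(A^2L)\}\mid\tilde W\big]\le2\quad\text{for all unit }v.$$
The index measures how much the censoring level reveals about the covariates.

By Lemma 5, **every censoring law has an index $\kappa\lesssim\log(2+1/r)$**. The index is bounded at all resolutions in each of these cases:

- $W$ has a bounded conditional density with respect to some fixed probability measure, which may have atoms. This includes a bounded conditional density of $V$.
- The design is Gaussian, and $V$ depends on a bounded number of linear combinations of $Z$ and on independent noise. This includes the Tobit model.
- $\|Z\|\le A$.

### Main results

**Theorem 1.** Assume (A1)–(A3). There is a constant $A_0$ with the following property. Let $1\le m\le n$ be an integer, let $r=\lambda\sqrt s$, let $\kappa$ be a censoring index at resolution $r$, and let $\pi_0=P(V<t_0)$. Suppose that
$$
\lambda\ge A_0\kappa\sqrt{\frac{m\log(np)}n},\qquad t_0\ge A_0r^2\{\kappa^2+\log(2+1/r)\},\qquad t_0\pi_0\le\kappa^2r^2.\tag{2}
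$$
Then, with probability at least $1-(np)^{-1}-n\beta_{\rm mix}(m)$, every problem in (1) has a solution, and every choice of solutions satisfies
$$
\|\hat\theta_t-\theta_t\|\le A_0\,\kappa r\sqrt t\,\rho(t),\qquad \|\hat\theta_t\|_0\le A_0\kappa^2s\qquad\text{for all }t\in[t_0,t_U].
$$

The factor $\sqrt t\rho(t)$ has the same order as the asymptotic standard deviation of an uncensored sample quantile at level $t$.

**Corollary 2.** Let the data be independent, fix $t_L\in(0,t_U)$, and put $\epsilon_n=\sqrt{s\log(np)/n}$. Assume (A1)–(A3) with $\sigma(t_U)\le A$ and with $t_0$ as specified below. Let constants depend on $A$ and $t_L$. If $\epsilon_n\le c$, then for a suitable $\lambda$ the error $\sup_{[t_L,t_U]}\|\hat\theta_t-\theta_t\|$ obeys the following bounds with probability at least $1-(np)^{-1}$.

| Censoring | Starting level $t_0$ | Error |
|---|---|---|
| Index at most $A$, and $V\ge t_L$ | $t_L$ | $\lesssim\epsilon_n$ |
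| Index at most $A$, and $P(V<t)\le A/\log^2(1/t)$ for $t\le\frac12$ | $\asymp\epsilon_n^2\log(1/\epsilon_n)$ | $\lesssim\epsilon_n$ |
| Any law with $P(V<t_0)\le c$ | $\asymp\epsilon_n^2\log^4(1/\epsilon_n)$ | $\lesssim\epsilon_n\log^2(1/\epsilon_n)$ |

*Proof.* Take $m=1$ and equality in the first condition of (2), so $r=A_0\kappa\epsilon_n$. Use $\kappa=A$ in the first two rows and $\kappa\asymp\log(1/\epsilon_n)$ in the third. In the last two rows, take equality in the second condition as well. The remaining conditions hold when $c$ is small. ∎

Each row contains the uncensored Gaussian linear model, whose minimax error has order $\sqrt{s\log(p/s)/n}$ (Raskutti, Wainwright and Yu, 2011). Hence, for $p\ge n$ and $s\le p^{1-c}$, **the sample size condition is optimal in all three rows, and the rate is optimal in the first two**. For geometrically mixing data, taking $m\asymp\log n$ replaces $\epsilon_n$ by $\epsilon_n\sqrt{\log n}$.

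For the limit theory, define
$$
U_n(t)=P_n\big[Z(\Delta1\{\xi\le t\}-\xi\wedge t)\big],\qquad (\mathcal L\delta)(t)=E\left[\frac{ZZ^\top\delta_{\xi\wedge t}}{q_Z'(\xi\wedge t)}\right].
$$

**Theorem 3.** Fix $p$ and the law of the data. Assume that:

- (A1)–(A3) hold for every $t_0\in(0,t_U)$, with the same $A$ and $\sigma$;
- $t^Aq_Z'(t)$ is nondecreasing on $(0,t^*]$, and $\|Z\|\le A$;
- $P(V=0)=0$.

Then $\mathcal L$ is a bijection with bounded inverse from the Borel functions on $(0,t_U]$ with $\sup_t\|\delta_t\|/\rho(t)<\infty$ onto the bounded Borel functions.

Take $\lambda=0$ and a grid of mesh at most $1/n$. Let $t_0\to0$ and $m=m_n$ satisfy $n\beta_{\rm mix}(m)\to0$ and $m\log n=o(nt_0)$. Then
$$
\sup_{t\in[t_0,t_U]}\frac{\|\hat\theta_t-\theta_t+(\mathcal L^{-1}U_n)(t)\|}{\rho(t)}=o_P(t_0^{3/4}).\tag{3}
$$
In particular, suppose $\beta_{\rm mix}(m)=O(m^{-a})$ for some $a>3$, and take $t_0=n^{-2/3}$. Then $\sqrt n(\hat\theta-\theta)$ converges weakly in $\ell^\infty([t_L,t_U])^p$ to a centered Gaussian process, for every $t_L\in(0,t_U)$.

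Normal, logistic and extreme-value errors satisfy the conditions on $q_Z$. The condition $P(V=0)=0$ is automatic when the conditional support of $T$ is unbounded below. In that case identifiability, as in (A2), is the only condition on the censoring law. For independent data, $t_0=(\log n)^2/n$ gives the remainder $o_P(n^{-3/4}\log^{3/2}n)$.

**Variable selection.** Suppose $p\to\infty$, the law of $T$ given $Z$ depends only on $Z_S$ for a fixed set $S\ni1$, and this fixed submodel satisfies Theorem 3. Suppose each slope in $S$ is nonzero somewhere on $[t_L,t_U]$. Keep the intercept and the coordinates with $\sup_{[t_L,t_U]}|\hat\theta_{t,k}|>a_n$, where $a_n\to0$ exceeds the bound of Theorem 1. This selects $S$ with probability tending to one, so an unpenalized refit has the oracle limit of Theorem 3. Coefficients may cross zero. This extends to $p\gg n$ the conclusion that Volgushev, Wagener and Dette reached through average penalties.

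**Limitations.**

- I do not know whether the logarithms in the third row of Corollary 2 are necessary.
- The design is sub-Gaussian. This neither implies nor follows from the coordinatewise boundedness used in earlier high-dimensional work.
- Polynomial lower tails of $T$ are covered only for fixed $t_0$.
- The Gaussian limit needs $a>3$. Under their stronger censoring assumptions, Volgushev, Wagener and Dette need only $a>1$.
- Some restriction on $\pi_0$ is necessary for estimator (1). Let $Z=(1,z)$ with $z$ uniform on $\{0,1,5\}$, and suppose all subjects with $z=5$ are censored. If $\lambda^2\ll t_0$ and $n$ is large, the first objective is unbounded below in the direction $(-1,1)$.

## 3. Population estimates

Define the convex functions
$$\Psi(b)=E[\Delta\{(Z^\top b-X)_+-(-X)_+\}],\qquad \Theta(b)=E[(X-Z^\top b)_+-X_+],$$
and put
$$\mu(b)=E[Z\Delta1\{X\le Z^\top b\}],\qquad\gamma(b)=E[Z\,1\{X\ge Z^\top b\}].$$
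Let $\mu_n$ be the empirical version of $\mu$. The function $\Psi$ is $C^1$ with gradient $\mu$, and $-\gamma(b)$ is a subgradient of $\Theta$ at $b$. So (1) is an empirical mirror descent for the loss $\Theta$, with mirror map $\Psi$ plus the penalty.

Conditional independence gives
$$
\mu(b)=E\Big[Z\int_{-\infty}^{Z^\top b}P(X\ge y\mid Z)\,d\Lambda_Z(y)\Big]=E[Z\{\xi\wedge\Lambda_Z(Z^\top b)\}].\tag{4}
$$
In particular, $\mu(\theta_t)-\mu(\theta_{t_0})=\int_{t_0}^t\gamma(\theta_u)\,du$. The path $\theta_t=(EZZ^\top)^{-1}E[Zq_Z(t)]$ is $C^1$.

We use the Bregman divergence of $\Theta$,
$$
\begin{aligned}
D(\phi,b)&=\Theta(\phi)-\Theta(b)+\langle\gamma(b),\phi-b\rangle\\
&=E\big[\,|X-Z^\top\phi|\cdot|1\{X\ge Z^\top b\}-1\{X\ge Z^\top\phi\}|\,\big].
\end{aligned}\tag{5}
$$
For a $C^1$ path $\phi_t$ we also use the remainder
$$
\begin{aligned}
R_t^\phi(d)&=\Theta(\phi_t)-\Theta(\phi_t+d)-\langle\mu(\phi_t+d)-\mu(\phi_t),\phi_t'\rangle\\
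&=E\int_{Z^\top\phi_t}^{Z^\top(\phi_t+d)}P(X\ge y\mid Z)\,\{dy-Z^\top\phi_t'\,d\Lambda_Z(y)\}.
\end{aligned}\tag{6}
$$

Fix $t\in[t_0,t_U]$, and abbreviate $q=q_Z(t)$, $\sigma=\sigma(t)$, $\rho=\rho(t)$. By (A3), $q_Z'\gtrsim\rho$ on $[t_0/2,t]$, and $q_Z'\asymp\rho$ on $I_t=[t/2,(2t)\wedge t^*]$. The interval $I_t$ contains $t\pm t/A^2$. Hence there is $c_1$ such that
$$
|a|\le c_1\sigma\quad\Longrightarrow\quad \Lambda_Z(q+a)\in I_t\ \text{ and }\ |\Lambda_Z(q+a)-t|\asymp|a|/\rho.\tag{7}
$$
On this window the conditional density of $T$ is $\asymp1/\rho$.

For all $a\ge0$ we also have
$$
F_Z(q+a)\le At\,e^{Aa/\sigma},\qquad P(|T-q|\le a\mid Z)\lesssim (a/\rho)\,e^{Aa/\sigma}.\tag{8}
$$
To see this, note that $q_Z(x)-q\ge(\sigma/A)\log(x/t)$ for $t\le x\le t^*$. This proves the first bound if $q+a\le q_Z(t^*)$. Otherwise its right side is at least $At^*\ge1$. The second bound follows from (7) if $a\le c_1\sigma$, and from the first bound if not.

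**Lemma 4.** There is $c_2\le1$ such that the following hold on $B_t=\{\delta:\|\delta\|\le c_2\sigma\}$.

(a) The function $\Psi(\theta_t+\cdot)$ is strongly convex with modulus $\gtrsim1/\rho$.

(b) $\|\mu(\theta_t+\delta)-\mu(\theta_t)\|\lesssim\|\delta\|/\rho$.

(c) $P(|Z^\top v|>u,\ T\le Z^\top(\theta_t+\delta))\lesssim te^{-cu^2}$ for unit $v$ and $u\ge0$.

(d) $R_t^\theta(\delta)\lesssim\|\delta\|^2/\rho+\|\delta\|^4/\sigma^3$.

*Proof.* For $\delta,\delta+v\in B_t$, the density bound on the window (7) gives
$$
\langle\mu(\theta_t+\delta+v)-\mu(\theta_t+\delta),v\rangle\gtrsim\frac1\rho\int_0^1E\big[(Z^\top v)^2\,1\{V\ge t^*,\ |Z^\top(\delta+uv)|\le c_1\sigma\}\big]du.
$$
Removing the second restriction changes the expectation by $\lesssim(c_2/c_1)^2\|v\|^2$. So (A2) gives (a) for small $c_2$.

Parts (b) and (c) follow from (8), Hölder's inequality and (A2).

For (d), condition on $Z$ in (6) and put $a=Z^\top\delta$. If $|a|\le c_1\sigma$, the measure in braces is $\{1-q_Z'(t)/q_Z'(x)\}\,dy$, where $x=\Lambda_Z(y)$. By (A3),
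$$1-\frac{q_Z'(t)}{q_Z'(x)}\le A(x-t)\quad(x\ge t),\qquad \frac{q_Z'(t)}{q_Z'(x)}-1\lesssim t-x\quad(x\le t).$$
So the integral is $\lesssim a^2/\rho$. If $a>c_1\sigma$, the integral is at most $a$. If $a<-c_1\sigma$, it is at most $q_Z'(t)\,t\le A\sigma$. In these two cases it is $\lesssim a^4/\sigma^3$. Now take expectations. ∎

**Lemma 5.** The bounds on the censoring index stated in Section 2 hold. Moreover, if $\kappa$ is an index at resolution $r$ and $h\ge r>0$, then
$$
\int_{\mathbb R}\ \sup_{\|v\|,\|v'\|\le1}E\big[|Z^\top v'|\,1\{|W-x|\le h|Z^\top v|\}\big]\,dx\lesssim\kappa h.\tag{9}
$$
The same bound holds with $W$ replaced by $0$.

*Proof.* Suppose $\tilde W$ has conditional density at most $N$ with respect to a fixed probability measure, and marginal density $g$. By Bayes' formula,
$$E[e^{(Z^\top v)^2/A^2}\mid\tilde W]\le2N/g(\tilde W).$$
Jensen's inequality shows that $L=\log_2\{2N/g(\tilde W)\}$ is admissible and that $EL\le\log_2(2N)$. Taking $\tilde W=W$ covers bounded densities. For an arbitrary law, round $W$ to one of $N\lesssim1+1/r$ values and use the uniform measure on these values.

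If $\|Z\|\le A$, take $L=2$. In the Gaussian case, write $Z$ as an affine function of standard Gaussian vectors $G\in\mathbb R^k$ and $G'$, with $G'$ independent of $(G,W)$. A large multiple of $1+\log E[e^{\|G\|^2/4}\mid W]$ is then admissible, and its mean is $\lesssim1+k$.

For (9), condition on $\tilde W$. By Cauchy–Schwarz and the conditional tail bound, the conditional expectation is
$$\lesssim\sqrt L\exp\{-c(|\tilde W-x|-r)_+^2/(h^2L)\},$$
whatever $v$ and $v'$ are. The integral of this bound over $x$ is $\lesssim hL$. Take expectations. When $W$ is replaced by $0$, use $L=1$. ∎

## 4. Energy and dissipation

The next two lemmas use no regularity of the censoring law.

**Lemma 6.** On $J=[u_0,u_1]$, let $\phi_u$ be a $C^1$ path and $b_u$ a step function. Let $\lambda_u\ge0$ be a nondecreasing right-continuous step function, and let $\bar y_u=\bar y_{u_0}+\int_{u_0}^u\gamma(b_v)\,dv$. Suppose that
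$$
G_u(\delta)=\Psi(\phi_u+\delta)-\Psi(\phi_u)-\langle\bar y_u,\delta\rangle+\lambda_u\|\delta\|_1\tag{10}
$$
has minimizers $d_u$ that are bounded on $J$. Put $\mathcal E(u)=-G_u(d_u)$. Then
$$
\int_JD(\phi_u,b_u)\,du\le\mathcal E(u_0)+\int_J\{D(\phi_u+d_u,b_u)+R_u^\phi(d_u)\}\,du.
$$

*Proof.* We may minimize over a fixed compact ball. Hence $\mathcal E$ is Lipschitz between the jumps of $\lambda_u$, and it can only decrease at those jumps.

We have $\mathcal E(v)\ge-G_v(d_u)$, with equality at $v=u$. So for almost every $u$,
$$
\begin{aligned}
\mathcal E'(u)&=\langle\gamma(b_u),d_u\rangle-\langle\mu(\phi_u+d_u)-\mu(\phi_u),\phi_u'\rangle\\
&=D(\phi_u+d_u,b_u)-D(\phi_u,b_u)+R_u^\phi(d_u),
\end{aligned}
$$
by (5) and (6). Integrate, and use $\mathcal E(u_1)\ge-G_{u_1}(0)=0$. ∎

The penalty in (10) is centered at $\phi_u$. As a result, changes of sign or support along the path produce no extra terms.

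**Lemma 7.** If $Z^\top\phi_u'\ge\varrho>0$ on $J$ almost surely, then
$$
\varrho\,\Big\|\int_J\{\gamma(b_u)-\gamma(\phi_u)\}\,du\Big\|^2\lesssim\int_JD(\phi_u,b_u)\,du.
$$

*Proof.* For fixed $(X,Z)$, let $\ell$ be the Lebesgue measure of the set of $u\in J$ at which $1\{X\ge Z^\top b_u\}\ne1\{X\ge Z^\top\phi_u\}$. The set $\{u:|X-Z^\top\phi_u|\le\varrho\ell/4\}$ has measure at most $\ell/2$. So (5) gives
$$\int_JD(\phi_u,b_u)\,du\ge\varrho\,E\ell^2/8.$$
The norm in the lemma is at most $\sup_{\|v\|=1}E[|Z^\top v|\ell]\lesssim(E\ell^2)^{1/2}$. ∎

## 5. Deterministic stability of the recursion

Let $\|x\|_{(K)}$ be the largest Euclidean norm of a subvector of $x$ with at most $K$ entries. Let $\mathcal N(K,r)$ be the event that, for all $K$-sparse $b$,
$$
\begin{gathered}
\|(P_n-P)Z\|_{(K)}\le r,\qquad\|\gamma_n(b)-\gamma(b)\|_{(K)}\le r,\\
\|\mu_n(b)-\mu(b)\|_{(K)}\le r\sqrt t\quad\text{whenever }t\in[t_0,t_U]\text{ and }b\in\theta_t+B_t.
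\end{gathered}
$$
In this section we work on $\mathcal N(K,r)$, where $r$ is any number with $r\ge\lambda\sqrt s$ and $1/n\le r^2\le t_0$.

Wherever the recursion is defined, put
$$
\delta_t=\hat\theta_t-\theta_t,\qquad\bar y_t=\tau_0EZ+\int_{t_0}^t\gamma(\hat\theta_u)\,du,\qquad\eta_t=\bar y_t-\mu(\theta_t).
$$
Thus $\eta_t$ is the error accumulated up to level $t$. Let $\lambda_t=\lambda\sqrt{t_j}$ on $[t_j,t_{j+1})$, so that $\lambda\sqrt{t/2}\le\lambda_t\le\lambda\sqrt t$. Define $G_t$ by (10) with $\phi=\theta$.

**Lemma 8 (one step).** There are constants $c_3$ and $A_1$ with the following property. Let $t_j$ be the last grid point not exceeding $t$, and suppose $\hat\theta_{t_0},\dots,\hat\theta_{t_{j-1}}$ are $K$-sparse. Suppose also that
$$
\|\eta_t\|\le M\sqrt t,\qquad r\le M\le c_3\sqrt t,\qquad K\ge\min(p,A_1M^2/\lambda^2),
$$
where $M^2/0=\infty$. Then $G_t$ has a unique minimizer $d_t$, and
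$$\|d_t\|\lesssim\rho(t)\|\eta_t\|,\qquad-G_t(d_t)\lesssim\rho(t)\|\eta_t\|^2.$$
The $j$th problem in (1) has a solution. Every solution is $K$-sparse, has $\delta_t\in B_t$, and satisfies
$$\|\delta_t-d_t\|\lesssim r\sqrt t\,\rho(t).$$

*Proof.* We drop the index $t$, except in $\lambda_t$.

*Population problem.* By Lemma 4(a), $G(\delta)\ge c\|\delta\|^2/\rho-\|\eta\|\|\delta\|$ on $B$. Since $\rho\|\eta\|\le c_3\sigma$, this is positive on the boundary of $B$ when $c_3$ is small. Convexity gives the assertions about $d$.

The optimality conditions and Lemma 4(b) also give
$$
\lambda_t\|d\|_0^{1/2}\le\|\mu(\theta+d)-\bar y\|\lesssim M\sqrt t.\tag{11}
$$
This way of bounding sparsity is standard for the Lasso; see Belloni and Chernozhukov (2011).

*Comparison on sparse sets.* The noise event and the mesh condition give
$$\|y_j-\bar y\|_{(K)}\lesssim rt_j+\sqrt{t_j/n}\lesssim r\sqrt t.$$
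Put $G_n(\delta)=\Psi_n(\theta+\delta)-\langle y_j,\delta\rangle+\lambda_t\operatorname{pen}(\theta+\delta)$. For a coordinate set $Q\supset S$ with $|Q|\le K$,
$$
G_n-G\ \text{ has Lipschitz constant }\lesssim r\sqrt t\ \text{ on }B\cap\mathbb R^Q.\tag{12}
$$
Indeed, increments of $\Psi_n-\Psi$ are line integrals of $\mu_n-\mu$. Also, $\operatorname{pen}(\theta+\delta)-\|\delta\|_1$ depends only on the coordinates in $S$ and is $2\sqrt s$-Lipschitz.

Consequently, on $B\cap\mathbb R^Q$,
$$
G_n(\delta)-G_n(0)\ge c\|\delta\|^2/\rho-A_2M\sqrt t\,\|\delta\|.\tag{13}
$$
For small $c_3$, the right side is positive outside $B/4$. If $K\ge p$, it follows that minimizers of $G_n$ exist and lie in $B$, and we can skip to the last step.

*A sparse minimizer.* Suppose $K<p$. Let $k=\lceil A_3M^2/\lambda^2\rceil$ with $A_3$ large. Then take $A_1$ so large that $s+k+\|d\|_0\le K$. This is possible by (11) and $s\le M^2/\lambda^2$.

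For $\alpha>0$ define
$$\Psi_n^\alpha(b)=\int_0^1\Psi_n\big(b+\alpha u(1,0,\dots,0)^\top\big)\,du.$$
Since $Z_1=1$, this function is convex, $C^1$, and within $\alpha$ of $\Psi_n$. Let $G_n^\alpha$ be the corresponding objective, and let $\delta^\alpha$ minimize it over the compact set
$$\{\delta\in B:|\operatorname{supp}\delta\setminus S|\le k\}.$$
For small $\alpha$, (13) gives $\|\delta^\alpha\|\lesssim M\sqrt t\rho$ and $\delta^\alpha\in B/2$.

Put $g^\alpha=\nabla\Psi_n^\alpha(\theta+\delta^\alpha)-y_j$. The gradient is an average of values of $\mu_n$ at $K$-sparse points of $\theta+B$. So the noise event and Lemma 4(b) give $\|g^\alpha\|_{(K)}\lesssim M\sqrt t$. For large $A_3$ this yields
$$
\|g^\alpha\|_{(K)}\le\lambda_t\sqrt k/2.\tag{14}
$$
Hence fewer than $k$ coordinates satisfy $|g_l^\alpha|\ge\lambda_t$.

Optimality in a coordinate $l\in\operatorname{supp}\delta^\alpha\setminus S$ forces $|g_l^\alpha|=\lambda_t$. So the cardinality constraint is slack, and any single coordinate can be varied. Since the penalty is separable, it follows that $-g^\alpha\in\lambda_t\,\partial\operatorname{pen}(\theta+\delta^\alpha)$.

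Let $\alpha\to0$ along a subsequence on which $(\delta^\alpha,g^\alpha)\to(\delta^0,g)$. Then
$$y_j+g\in\partial\Psi_n(\theta+\delta^0),\qquad-g\in\lambda_t\,\partial\operatorname{pen}(\theta+\delta^0),$$
and $g$ satisfies (14). Thus $\theta+\delta^0$ minimizes both $\Psi_n(b)-\langle y_j+g,b\rangle$ and $\langle g,b\rangle+\lambda_t\operatorname{pen}(b)$. It therefore solves (1).

*All minimizers.* Any other solution must also minimize both functions. So it vanishes at each $l\ge2$ with $|g_l|<\lambda_t$. Hence $d$ and all minimizers of $G_n$ are supported in a single set $Q\supset S$ with $|Q|\le K$. The set of minimizers is convex, contains $\delta^0$, and misses the boundary of $B$ by (13). So it lies in $B$.

*Last step.* For a minimizer $\delta$ of $G_n$, strong convexity, (12) and $G_n(\delta)\le G_n(d)$ give
$$\|\delta-d\|^2/\rho\lesssim G(\delta)-G(d)\lesssim r\sqrt t\,\|\delta-d\|.\qquad∎$$

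**Proposition 9.** There is a constant $A_4$ with the following property. Let $\kappa$ be a censoring index at resolution $r$, and suppose that
$$
t_0\ge A_4\kappa^2r^2,\qquad t_0\pi_0\le\kappa^2r^2,\qquad K\ge\min(p,A_4\kappa^2r^2/\lambda^2).
$$
On $\mathcal N(K,r)$, the recursion is well defined, all its solutions are $K$-sparse, and $\|\delta_t\|\lesssim\kappa r\sqrt t\rho(t)$ on $[t_0,t_U]$.

*Proof.* Put $M_t=\Gamma\kappa r\,e^{\Gamma t}$, where $\Gamma\ge1$ is chosen at the end. Until then, implied constants do not depend on $\Gamma$. Given $\Gamma$, a large $A_4$ ensures that $M=M_t$ satisfies the last two displayed hypotheses of Lemma 8 for all $t$.

We claim that
$$\|\eta_t\|<M_t\sqrt t\quad\text{on }[t_0,t_U].\tag{15}$$
At the starting level, $\eta_{t_0}=E[Z\,1\{C<T\le q_Z(t_0)\}]$. Hence
$$\|\eta_{t_0}\|\lesssim t_0\sqrt{\pi_0}\le\kappa r\sqrt{t_0},$$
and (15) holds at $t_0$ for large $\Gamma$.

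As long as (15) holds, Lemma 8 continues the recursion with $K$-sparse solutions. The path $\eta$ is continuous. Suppose that $t$ is the first level with $\|\eta_t\|=M_t\sqrt t$. For $u<t$, Lemma 8 gives
$$
\|\delta_u\|+\|d_u\|\lesssim\frac{M_u\sigma(u)}{\sqrt u},\qquad\|\delta_u-d_u\|\lesssim\frac{r\sigma(u)}{\sqrt u}.\tag{16}
$$
We have $\eta_t-\eta_{t_0}=\int_{t_0}^t\{\gamma(\hat\theta_u)-\gamma(\theta_u)\}\,du$. So Lemmas 6 and 7, with $\varrho\asymp\rho(t)$, give
$$
\rho(t)\|\eta_t-\eta_{t_0}\|^2\lesssim\mathcal E(t_0)+\int_{t_0}^tR_u^\theta(d_u)\,du+\int_{t_0}^tD(\theta_u+d_u,\hat\theta_u)\,du.\tag{17}
$$

*First term.* By Lemma 8 and the monotonicity of $\sigma$, it is $\lesssim\sigma(t)\kappa^2r^2$.

*Second term.* By Lemma 4(d) and (16), it is
$$\lesssim\sigma(t)\int_{t_0}^t\Big(M_u^2+\frac{M_u^4}{u^2}\Big)du\le\sigma(t)M_t^2\Big(\frac1\Gamma+\frac{M_t^2}{t_0}\Big).$$

*Third term.* By (5), the integrand is at most the sum of the four quantities
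$$
E\big[|Z^\top(\delta_u-d_u)|\,1\{|Y-q_Z(u)|\le|Z^\top a|\}\big],\qquad Y\in\{T,C\},\quad a\in\{\delta_u,d_u\}.
$$
For $Y=T$, (8) and (16) bound each quantity by a constant times $\sigma(t)rM_t$.

For $Y=C$, the event in the indicator implies
$$
\min\{|W-\sqrt u|,\sqrt u\}\lesssim\frac{\sqrt u\,|Z^\top a|}{\sigma(u)}.
$$
Indeed, if $|Z^\top a|\le c_1\sigma(u)$, then (7) bounds the first entry of the minimum. Otherwise the second entry satisfies the bound.

By (16), the minimum is therefore at most $h|Z^\top v|$, where $\|v\|\le1$, and where $h\ge r$ is a fixed multiple of $M_t$. Also $\|\delta_u-d_u\|\lesssim r\sigma(t)/\sqrt u$. Substitute $x=\sqrt u$, and apply (9) to both $W$ and $0$. The integral over $u$ is $\lesssim\sigma(t)\,r\kappa M_t$.

*Conclusion.* Divide (17) by $\sigma(t)=t\rho(t)$, and use $\kappa r\le M_t/\Gamma$. This gives
$$
M_t^2=\frac{\|\eta_t\|^2}t\lesssim M_t^2\Big(\frac1\Gamma+\frac{M_t^2}{t_0}\Big).
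$$
Choosing first $\Gamma$ and then $A_4$ large gives a contradiction. So (15) holds, and Lemma 8 completes the proof. ∎

## 6. The noise bound and the proof of Theorem 1

We use two standard facts.

*Relative deviations* (Vapnik–Chervonenkis; see Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). Consider $n$ independent observations and a class of sets with shatter coefficient $\mathsf S$. With probability at least $1-\alpha$, every set $H$ in the class satisfies
$$|P_nH-PH|\lesssim x\sqrt{PH}+x^2,\qquad\text{where }x^2=\log\{8\mathsf S(2n)/\alpha\}/n.$$

*Blocking* (Yu, 1994). The joint law of $k$ observations spaced $m$ apart is within $(k-1)\beta_{\rm mix}(m)$ of the product law in total variation.

**Lemma 10.** Put $\varepsilon^2=mK\log(np)/n$. If $\varepsilon^2\log(2+1/\varepsilon)\le t_0$, then $\mathcal N(K,A_5\varepsilon)$ has probability at least $1-(np)^{-1}-n\beta_{\rm mix}(m)$.

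If $\|Z\|\le A$ and $K=p$, then with the same probability, and with no condition on $t_0$,
$$
\|(P_n-P)[Z1_H]\|\lesssim\varepsilon\sqrt{PH}+\varepsilon^2.\tag{18}
$$
Here $H$ ranges over intersections of at most two open or closed half-spaces in $(X,Z)$, possibly intersected with $\{\Delta=1\}$.

*Proof.* Split the indices into residue classes modulo $m$. Each class has at least $n/(2m)$ elements, and $P_n$ is a convex combination of their empirical measures. By blocking, it suffices to prove the bounds for an independent sample of size $n'\in[n/(2m),n]$, with failure probability $(np)^{-2}$. Denote its empirical measure by $P'$.

Consider intersections of at most three half-spaces, each involving at most $K$ coordinates of $Z$, possibly intersected with $\{\Delta=1\}$. By Sauer's lemma, $\log\mathsf S(2n')\lesssim K\log(np)$. So, with failure probability $(np)^{-2}/2$, all these sets satisfy
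$$|P'H-PH|\lesssim\varepsilon\sqrt{PH}+\varepsilon^2.$$

Write $Z^\top v=\int_0^\infty(1\{Z^\top v>u\}-1\{Z^\top v<-u\})\,du$. Let $v$ be a $K$-sparse unit vector, let $H$ be one of the above sets built from at most two half-spaces, and let $\bar u>0$. Then
$$
|(P'-P)[Z^\top v\,1_H]|\lesssim\varepsilon\int_0^{\bar u}\sqrt{P(H,\,|Z^\top v|>u)}\,du+\bar u\varepsilon^2+(P'+P)(|Z^\top v|-\bar u)_+.\tag{19}
$$
For bounded $Z$, the choice $\bar u=A$ gives (18).

In general, take $\bar u$ to be a large multiple of $\sqrt{\log(2+1/\varepsilon)}$. By (A2),
$$E\exp\{(|Z^\top v|-\bar u)_+\}\le1+\varepsilon^2.$$
Up to a factor 2, the norm $\|\cdot\|_{(K)}$ is a maximum of linear forms over a net of at most $(5p)^K$ sparse unit vectors. Since $n'\varepsilon^2\ge K\log(np)/2$, the exponential Markov inequality and a union bound show that the last term of (19) is $\lesssim\varepsilon^2$ on this net, with failure probability $(np)^{-2}/2$.

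By hypothesis, $\bar u\varepsilon^2\lesssim\varepsilon\sqrt{t_0}$. The integral in (19) is always $\lesssim1$. By Lemma 4(c), it is $\lesssim\sqrt t$ when $H=\{\Delta=1,X\le Z^\top b\}$ and $b\in\theta_t+B_t$. This proves the lemma. ∎

**Proof of Theorem 1.** Take $K=\lceil A_4\kappa^2s\rceil$. For large $A_0$, the first condition in (2) gives $r\ge(A_5\vee1)\varepsilon$ and $r^2\ge1/n$. The function $x^2\log(2+1/x)$ is increasing, so the second condition gives the hypothesis of Lemma 10. Thus $\mathcal N(K,r)$ has the stated probability, and Proposition 9 applies. ∎

## 7. Proof of Theorem 3

Constants may now depend on $p$. We cannot linearize $\gamma$, because it may be discontinuous. Instead we use Lemmas 6 and 7 a second time to show that the error is almost constant on short intervals. For a constant error, the integrated equation is exactly linear.

### Step 0: invertibility

Write
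$$
(\mathcal L\delta)(t)=E\Big[\frac{ZZ^\top1\{\xi\ge t\}}{q_Z'(t)}\Big]\delta_t+E\Big[\frac{ZZ^\top\delta_\xi\,1\{\xi<t\}}{q_Z'(\xi)}\Big].
$$
By (A2), the first matrix has eigenvalues $\asymp1/\rho(t)$. Multiply by the inverse of $\rho(t)$ times this matrix, and set $f=\delta/\rho$. The operator becomes $I+\mathcal K$, where
$$\|(\mathcal Kf)(t)\|\le A_6E[\|f_\xi\|1\{\xi<t\}].$$
The probability that $k$ independent copies of $\xi$ are strictly increasing is at most $1/k!$. Hence $\|\mathcal K^k\|\le A_6^k/k!$, and the Neumann series gives a bounded inverse.

### Step 1: preliminary rate

Take $K=p$ and $\kappa=2$. Let $r=\max(A_7\varepsilon,\sqrt{t_0\pi_0})$, with $\varepsilon$ as in Lemma 10 and $A_7$ large. Since $P(V=0)=0$, we have $\pi_0\to0$, and so $r^2=o(t_0)$.

We work on the event (18), whose probability tends to one. By Lemma 4(c), it implies $\mathcal N(p,r)$. Put
$$\ell_t=r\sqrt t,\qquad\omega_t=r\sqrt{\ell_t}.$$
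Uniformly in $t\ge t_0$, we have $\ell_t^2/t=r^2\le\omega_t\le\ell_t=o(t)$. Proposition 9 gives $\|\delta_t\|\lesssim\rho(t)\ell_t$.

The two monotonicity conditions on $q_Z'$ imply
$$
|q_Z'(t)/q_Z'(x)-1|\lesssim|x-t|/t\qquad(x\in I_t).\tag{20}
$$
Hence $e_t=\Lambda_Z(Z^\top\hat\theta_t)-t$ satisfies
$$
|e_t|\lesssim\ell_t,\qquad e_t=Z^\top\delta_t/q_Z'(t)+O(r^2).\tag{21}
$$
In what follows, expectations are over a fresh copy of $(Z,X,\Delta)$, with the estimator held fixed.

### Step 2: the noise term

Put $w_t=\mu(\hat\theta_t)-\bar y_t$. We have $y_j\in\partial\Psi_n(\hat\theta_{t_j})$. By (18), the uncensored points on any hyperplane $X=Z^\top b$ have empirical mass $O(r^2)$. Since the mesh is at most $1/n$,
$$
w_t=-(P_n-P)\Big[Z\Big(\Delta1\{X\le Z^\top\hat\theta_t\}-\tau_0-\int_{t_0}^t1\{X\ge Z^\top\hat\theta_u\}\,du\Big)\Big]+O(r^2).
$$

Now replace $\hat\theta$ by $\theta$. The first indicator term changes on a set of probability $O(\ell_t)$. The indicator at level $u$ changes only where $|\xi-u|\lesssim\ell_t$, and the probabilities of these sets integrate over $u$ to $O(\ell_t)$. By (18) and Cauchy–Schwarz, the total change is $O(\omega_t)$.

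The process $U_n$ is centered, by (4). Therefore
$$
w_t=-U_n(t)+w^*+O(\omega_t),\tag{22}
$$
where $w^*=(P_n-P)[Z(\tau_0-\xi\wedge t_0)]=O(t_0)$ does not depend on $t$.

Applying (18) to the increments of $U_n$, we find that $w$ oscillates by $O(\omega_t)$ on any interval of length $O(\ell_t)$ containing $t$.

### Step 3: the error is locally almost constant

Let $J=[u_0,u_1]\subset[t_0,t_U]$ have length $O(\ell_{u_0})$. Write $\ell,\omega,\rho$ for the values at $u_0$; they are comparable to the values throughout $J$. Define
$$
\phi_u=\theta_u+\delta_{u_0},\qquad\tilde y_u=\bar y_u+w_{u_0},\qquad\Omega=\omega+\sup_{u\in J}\|\delta_u-\delta_{u_0}\|/\rho.
$$
We know that $\Omega\lesssim\ell$, and we claim that $\Omega\lesssim\omega$.

By Step 2, $\tilde y_u=\mu(\hat\theta_u)+O(\omega)$. By Lemma 4(a), the function $\Psi-\langle\tilde y_u,\cdot\rangle$ therefore has a minimizer $\phi_u+d_u$ within $O(\rho\omega)$ of $\hat\theta_u$. In particular, $\|d_u\|\lesssim\rho\Omega$.

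Apply Lemma 6 with $\tilde y$ and zero penalty. Since $\tilde y_{u_0}=\mu(\phi_{u_0})$, we have $\mathcal E(u_0)=0$. By (5),
$$
\int_JD(\phi_u+d_u,\hat\theta_u)\,du\lesssim\rho\omega\;E\int_J1\{|X-Z^\top\phi_u|\le A_8\rho\Omega\}\,du\lesssim\rho\omega\Omega,
$$
because $Z^\top\phi_u'=q_Z'(u)\asymp\rho$. By (6) and (20),
$$\int_J|R_u^\phi(d_u)|\,du\lesssim\rho\Omega\,\ell^2/u_0\le\rho\omega\Omega.$$
Lemma 7 now gives
$$
\sup_{u\in J}\Big\|\int_{u_0}^u\{\gamma(\hat\theta_v)-\gamma(\phi_v)\}\,dv\Big\|\lesssim\sqrt{\omega\Omega}.
$$

Substituting $y=Z^\top\phi_v$ in (4) and using (20), we also have
$$\mu(\phi_u)-\mu(\phi_{u_0})=\int_{u_0}^u\gamma(\phi_v)\,dv+O(\ell^2/u_0).$$
It follows that $\|\mu(\hat\theta_u)-\mu(\phi_u)\|\lesssim\sqrt{\omega\Omega}+\omega$. Strong convexity gives $\Omega\lesssim\sqrt{\omega\Omega}+\omega$, which proves the claim.

By (20) and (21), we conclude that
$$
|e_u-e_v|\lesssim\omega_v\quad\text{whenever }|u-v|=O(\ell_v).\tag{23}
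$$

### Step 4: linearization

By (4), $w_t=E[ZY_t]$, where
$$
Y_t=\xi\wedge(t+e_t)-\tau_0-\int_{t_0}^t1\{\xi\ge u+e_u\}\,du.
$$
Let $\zeta=(\xi\wedge t)\vee t_0$. We claim that replacing every $e_u$, including $e_t$, by $e_\zeta$ changes $Y_t$ by $O(\omega_\zeta)$. Take $A_9$ large and consider two cases.

- Suppose $|u-\zeta|>A_9\ell_\zeta$. Since $\ell_u\le\ell_\zeta+o(1)|u-\zeta|$, we have $|u-\xi|\ge|u-\zeta|>|e_u|\vee|e_\zeta|$. So the indicator at $u$ does not change. If $u=t$, neither does the minimum.
- Suppose $|u-\zeta|\le A_9\ell_\zeta$. Then (23) applies. The indicator can change only for $u$ within $O(\omega_\zeta)$ of $\xi-e_\zeta$. If $u=t$, the minimum changes by $O(\omega_\zeta)$.

This proves the claim. For a constant $e$, we have the exact identity
$$
\xi\wedge(t+e)-\int_{t_0}^t1\{\xi\ge u+e\}\,du=e+(\xi-e)\wedge t_0.
$$
For $e=e_\zeta$, the last term is $O(t_0)$, because $|e_\zeta|=o(\zeta)$ and $\zeta\le\xi\vee t_0$. Thus $Y_t=e_\zeta+O(t_0+r^{3/2})$.

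Extend $\delta$ by zero on $(0,t_0)$. By (21),
$$e_\zeta=Z^\top\delta_{\xi\wedge t}/q_Z'(\xi\wedge t)+O(t_0).$$
Together with (22), this gives, for $t\ge t_0$,
$$
\|(\mathcal L\delta)(t)+U_n(t)\|\lesssim t_0+r^{3/2}=o(t_0^{3/4}).
$$
For $t<t_0$ the same bound holds, since $(\mathcal L\delta)(t)=0$ and $U_n(t)=O(t_0)$ by (18). Applying $\mathcal L^{-1}$ proves (3).

### Step 5: weak convergence

For $t_0=n^{-2/3}$, take $m=\lceil n^{1/a'}\rceil$ with $3<a'<a$. The conditions on $m$ hold, and the right side of (3) is $o_P(n^{-1/2})$.

The functions $Z_k\Delta1\{\xi\le t\}$ and $Z_k(\xi\wedge t)$, for $k\le p$ and $t\le t_U$, form a uniformly bounded VC-subgraph class. By Arcones and Yu (1994, Corollary 2.1), the empirical process indexed by such a class has a centered Gaussian limit when $\beta_{\rm mix}(m)=O(m^{-a})$ with $a>1$. Hence $\sqrt nU_n$ converges weakly to a centered Gaussian process $\mathbb G$. By the continuous mapping theorem, $\sqrt n(\hat\theta-\theta)$ converges weakly to $-\mathcal L^{-1}\mathbb G$ on $[t_L,t_U]$. ∎

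## References

- Arcones, M. A. and Yu, B. (1994). Central limit theorems for empirical and U-processes of stationary mixing sequences. *J. Theoret. Probab.* 7, 47–71.
- Belloni, A. and Chernozhukov, V. (2011). $\ell_1$-penalized quantile regression in high-dimensional sparse models. *Ann. Statist.* 39, 82–130.
- Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* 9, 323–375.
- Chen, G. and Teboulle, M. (1993). Convergence analysis of a proximal-like minimization algorithm using Bregman functions. *SIAM J. Optim.* 3, 538–543.
- Dafermos, C. M. (1979). The second law of thermodynamics and stability. *Arch. Rational Mech. Anal.* 70, 167–179.
- Fei, Z., Zheng, Q., Hong, H. G. and Li, Y. (2023). Inference for high-dimensional censored quantile regression. *J. Amer. Statist. Assoc.* 118, 898–912.
- He, X., Pan, X., Tan, K. M. and Zhou, W.-X. (2022). Scalable estimation and inference for censored quantile regression process. *Ann. Statist.* 50, 2899–2924.
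- Huang, Y. (2010). Quantile calculus and censored regression. *Ann. Statist.* 38, 1607–1637.
- Huang, Y., Ma, H., Zhang, B. and Zheng, Q. (2026). Censored quantile regression for streaming data. arXiv:2612.04839.
- Müller, P. and van de Geer, S. (2016). Censored linear model in high dimensions. *TEST* 25, 75–92.
- Nesterov, Y. (2009). Primal-dual subgradient methods for convex problems. *Math. Program.* 120, 221–259.
- Peng, L. and Huang, Y. (2008). Survival analysis with quantile regression models. *J. Amer. Statist. Assoc.* 103, 637–649.
- Portnoy, S. (2003). Censored regression quantiles. *J. Amer. Statist. Assoc.* 98, 1001–1012.
- Powell, J. L. (1986). Censored regression quantiles. *J. Econometrics* 32, 143–155.
- Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* 57, 6976–6994.
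- Volgushev, S., Wagener, J. and Dette, H. (2012). Censored quantile regression processes under dependence and penalization. arXiv:1208.5467.
- Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22, 94–116.
- Zheng, Q., Peng, L. and He, X. (2018). High dimensional censored quantile regression. *Ann. Statist.* 46, 308–343.
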